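\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\ext}{{\textstyle\bigwedge}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Rate}{Rate}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Proj}{Proj}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\title[Weighted Segre products and diagonals]{Weighted Segre products and diagonals of multigraded algebras}
\author{Claude}
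\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that weighted Segre products of multigraded Koszul algebras are Koszul, and we bound their rate for arbitrary factors. This identifies the homogeneous semigroups of degrees along which the Koszul property is inherited. As an application we determine, in characteristic zero, the Koszul diagonals of the Rees algebra of a complete intersection generated in one degree. We also obtain a semigroup ring which is Koszul in characteristic zero and in no other characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be a field and $R$ a standard $\NN^r$-graded $K$-algebra. Each subsemigroup $H\subset\NN^r$ defines a subalgebra
$$R_H=\bigoplus_{w\in H}R_w .$$
For $r=2$, the semigroup $\NN(a,b)$ gives a diagonal subalgebra, and $\NN(a,0)+\NN(0,b)$ gives a generalized Veronese subring. More generally, let $B$ be a standard graded algebra with a second grading by weights $w\in\NN^r$, where the generators may have any weights. The \emph{weighted Segre product} is
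$$R\circ B=\bigoplus_{w\in\NN^r}R_w\otimes_K B_w,$$
graded by the degree in $B$. If $H$ is homogeneous, that is, if $K[H]$ is standard graded, then $R_H=R\circ K[H]$.

Backelin and Fr\"oberg \cite{BF} showed that Veronese subrings and Segre products preserve Koszulness. Answering a question from \cite{CHTV}, Blum \cite{Bl} proved the same for diagonals and generalized Veronese subrings of bigraded algebras, and he noted that his proof extends to more gradings. In his theorem the semigroup $H$ is always free. Bj\"orner and Welker \cite{BW}, extending work of Crona, proved that $R\circ B$ is Koszul when $r=1$, the weights are positive, and both factors are Koszul semigroup rings. They asked whether Blum's theorem extends to weighted Segre products of bigraded Koszul algebras \cite[Section 5, Problem 4]{BW}. For toric rings there is an analogous result of Shibuta \cite{Sh} on quadratic Gr\"obner bases.

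Our main result answers this question for all $r$ and all weights. It needs no Koszul hypothesis: for Backelin's rate, which equals $1$ exactly for Koszul algebras, we prove
$$\Rate(R\circ B)\le\max\{\Rate(R),\Rate(B)\}.$$
For large weights we get a better bound, which contains Backelin's theorem \cite{B} on Veronese subrings. It follows that, for homogeneous $H$, \emph{the algebra $R_H$ is Koszul for every Koszul $R$ if and only if $K[H]$ is Koszul.}

We apply this to a problem on Rees algebras. Let $I$ be generated by a regular sequence of $k$ forms of degree $d$ in a polynomial ring, and let $c,e\ge1$. The $(c,e)$-diagonal of the Rees algebra is $K[(I^e)_{ed+c}]$. Conca, Herzog, Trung and Valla \cite[Corollary 6.10]{CHTV} showed that it is quadratic for $c\ge d/2$ and Koszul for $c\ge d(k-1)/k$. They expected it to be Koszul for all $c\ge d/2$ \cite[p.~900]{CHTV}. The case $k=3$, which includes the pinched Veronese ring, is treated by Caviglia \cite{C}, Caviglia and Conca \cite{CC}, and Kumar \cite{Ku}. We give a necessary and sufficient condition for all $k$ in characteristic zero. The expectation turns out to be right for $c=d/2$ but wrong in general, for example for $(k,d,c)=(4,5,3)$.

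In positive characteristic it fails even for $c=d/2$. In particular,
$$K[x_i^2x_j\colon 1\le i,j\le 6]$$
is Koszul if and only if $\ch K=0$. Other algebras whose Koszulness depends on the characteristic are known, see \cite{DV}. Whether this can happen for an affine semigroup ring was asked in \cite[Section 5, Problem 2]{BW}.

Section 1 fixes the notation. Section 2 contains the proof of the main result and a regularity bound for modules. Rees algebras are treated in Section 3, and semigroup rings in Section 4.

\section{Notation}

We order $\ZZ^r$ componentwise and denote the unit vectors by $\varepsilon_j$. For $\alpha\in\ZZ^r$ let $|\alpha|=\sum\alpha_j$, and let $\alpha^+$ be obtained from $\alpha$ by replacing the negative entries by $0$.

Algebras are commutative unless we say otherwise; in the noncommutative case we use right modules. Graded modules vanish in low degrees and have finite-dimensional components. For a positively graded algebra $A$ with $A_0=K$ and a graded module $M$ put
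$$t_i(M)=\sup\{n\colon\Tor^A_i(M,K)_n\ne0\},\qquad \reg_AM=\sup_i\{t_i(M)-i\}.$$
Let $\mm_A$ be the ideal of elements of positive degree. If $A$ is standard graded, then $\Rate(A)$ is the least $\rho\ge1$ such that $t_i(\mm_A)\le1+i\rho$ for all $i\ge0$. Thus $A$ is Koszul if and only if $\Rate(A)=1$. These invariants do not change under field extension.

The following standard fact (compare \cite[Lemma 2.4]{Bl}) is proved by splitting the complex into short exact sequences.

\begin{Lemma}\label{complex}
If $\cdots\to N_1\to N_0\to M\to0$ is exact, then $t_i(M)\le\max\{t_{i-h}(N_h)\colon0\le h\le i\}$.
\end{Lemma}

A \emph{weighted algebra} is an $\NN\times\NN^r$-graded algebra $B=\bigoplus B_{n,w}$ which is standard graded with respect to $n$. We call $n$ the degree and $w$ the weight. For a $\ZZ\times\ZZ^r$-graded $B$-module $N$ we write $N(a)$ for the shift in degree and $N\langle\gamma\rangle$ for the shift in weight, so that $N\langle\gamma\rangle_{n,w}=N_{n,w+\gamma}$. The components of weight $w\ge\alpha$ form a submodule $N_{\ge\alpha}$, and $N\mapsto N_{\ge\alpha}$ is exact. We set $\nn_j=B_{\ge\varepsilon_j}$.

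A \emph{standard $\NN^r$-graded algebra} $R$ is a weighted algebra in which the elements of weight $w$ have degree $|w|$. We use the same convention for $R$-modules, and put $M(\gamma)_w=M_{w+\gamma}$. For an $R$-module $M$ and a $B$-module $N$, the graded $(R\circ B)$-module $M\circ N$ is defined by
$$(M\circ N)_n=\bigoplus_{w\in\ZZ^r}M_w\otimes_KN_{n,w}.$$
This construction is exact in each argument. The role of the sidediagonal modules of \cite{Bl} is played by
$$W_\gamma=R(-\gamma)\circ B=R\circ B\langle\gamma\rangle,\qquad\gamma\in\ZZ^r.$$

Finally, a function $\nu\colon\NN^r\to\NN$ with $\nu(0)=0$ is \emph{admissible} for $B$ if for each $\alpha\ne0$ there is a $j$ with $\alpha_j>0$ such that
$$\nu((\alpha-\beta)^+)\le\nu(\alpha)-1$$
whenever $\beta\ge w$ for some weight $w$ occurring in $\nn_j$. The function $\nu(\alpha)=|\alpha|$ is always admissible. If all nonzero weights of $B_1$ are $\ge(c,\ldots,c)$ for an integer $c\ge1$, then $\nu(\alpha)=\max_j\lceil\alpha_j/c\rceil$ is admissible too.

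\section{Main result}

\begin{Theorem}\label{main}
Let $R$ be a standard $\NN^r$-graded algebra and $B$ a weighted algebra. Then $R\circ B$ is standard graded, and the following hold.
\begin{enumerate}
\item[(a)] $\Rate(R\circ B)\le\max\{\Rate(R),\Rate(B)\}$. In particular, if $R$ and $B$ are Koszul, then so is $R\circ B$.
\item[(b)] If all nonzero weights of $B_1$ are $\ge(c,\ldots,c)$ for an integer $c\ge1$, then
$$\Rate(R\circ B)\le\max\{\lceil\Rate(R)/c\rceil,\Rate(B)\}.$$
\item[(c)] If $R_w\ne0$ for all $w\in\NN^r$, then $\Rate(R\circ B)\ge\Rate(B)$.
\end{enumerate}
\end{Theorem}

The proof builds on the method of \cite{ABH} and \cite[Proposition 2.3]{Bl}. The additional step is to resolve truncations over $R$ and over $B$ in turn. The first lemma is Herzog's argument for algebra retracts \cite{H}, which is also used in \cite[Lemma 2.2]{Bl}.

\begin{Lemma}\label{retract}
In a weighted algebra $B$ one has $t_i(\nn_j)\le1+i\Rate(B)$ for all $i$ and $j$.
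\end{Lemma}

\begin{proof}
The components with $w_j=0$ form a subalgebra $B'$ which maps isomorphically onto $B/\nn_j$. Let $F$ be the minimal $B$-free resolution of $B/\nn_j$, and $G$ the minimal $B'$-free resolution of $K$. Then $F\otimes_{B'}G$ is a complex of free $B$-modules with the same homology as $G$, and its differential has entries in $\mm_B$. So it is the minimal $B$-free resolution of $K$. Its term in position $i+1$ has $F_{i+1}$ as a summand, hence $t_i(\nn_j)\le t_{i+1}(K)=t_i(\mm_B)$.
\end{proof}

\begin{Lemma}\label{trunc}
Let $B$ be a weighted algebra, not necessarily commutative, and let $\sigma\ge1$ satisfy $t_i(\nn_j)\le1+i\sigma$ for all $i,j$. If $\nu$ is admissible, then
$$t_i(B_{\ge\alpha})\le\nu(\alpha)+i\sigma\qquad\text{for all }i\ge0,\ \alpha\in\NN^r.$$
\end{Lemma}

\begin{proof}
We use induction on $|\alpha|$, the case $\alpha=0$ being clear. For $\alpha\ne0$ choose $j$ as in the definition of admissibility, and let $F$ be the minimal free resolution of $\nn_j$. The summands of $F_h$ have the form $B\langle-\beta\rangle(-n)$, where $n\le1+h\sigma$ and $\beta\ge w$ for some weight $w$ of $\nn_j$.

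Since $\alpha_j>0$, we have $(\nn_j)_{\ge\alpha}=B_{\ge\alpha}$, so $F_{\ge\alpha}$ resolves $B_{\ge\alpha}$. Its $h$-th term is a sum of modules $B_{\ge(\alpha-\beta)^+}\langle-\beta\rangle(-n)$, and $|(\alpha-\beta)^+|<|\alpha|$ because $\beta_j>0$. By induction, $t_{i-h}$ of such a module is at most
$$\nu(\alpha)-1+(i-h)\sigma+1+h\sigma=\nu(\alpha)+i\sigma.$$
Now apply Lemma \ref{complex}.
\end{proof}

In Section 3 the algebra $R$ will contain exterior variables, so we allow for this in the next statement.

\begin{Proposition}\label{key}
Let $R$ be standard $\NN^r$-graded, not necessarily commutative, and let $\sigma\ge1$ be such that the ideals $\nn_j\subset R$ satisfy $t_i(\nn_j)\le1+i\sigma$ for all $i,j$. Let $B$ be a weighted algebra with an admissible function $\nu$. Choose $\rho\ge\Rate(B)$ such that
\begin{equation}\label{rho}
\nu(\alpha)\le h\rho\quad\text{for all integers $h\ge1$ and all $\alpha\in\NN^r$ with }|\alpha|\le h\sigma.
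\end{equation}
Then over $T=R\circ B$ we have, for all $i\ge0$ and $\gamma\in\ZZ^r$,
$$t_i(W_\gamma)\le\nu(\gamma^+)+i\rho\qquad\text{and}\qquad t_i(\mm_T)\le1+i\rho.$$
\end{Proposition}

\begin{proof}
We prove the first inequality by induction on $i$, for all $\gamma$ at once.

First let $\gamma=-\beta$ with $\beta\in\NN^r$. The weights of $B$ lie in $\NN^r$, so $W_{-\beta}=R_{\ge\beta}(\beta)\circ B$. Let $F$ be the minimal $R$-free resolution of $R_{\ge\beta}(\beta)$. This module has weights in $\NN^r$. By Lemma \ref{trunc}, applied to $R$ and the function $|\cdot|$, the summands of $F_h$ are therefore of the form $R(-\alpha)$ with $\alpha\in\NN^r$ and $|\alpha|\le h\sigma$. In particular $F_0\circ B$ is a free $T$-module generated in degree $0$. For $1\le h\le i$, the induction hypothesis and \eqref{rho} give
$$t_{i-h}(F_h\circ B)\le h\rho+(i-h)\rho=i\rho.$$
Hence $t_i(W_{-\beta})\le i\rho$ by Lemma \ref{complex}. For $i=0$ no induction hypothesis was used.

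Now let $\gamma$ be arbitrary. The weights of $R$ lie in $\NN^r$, so $W_\gamma=R\circ N$ with $N=B_{\ge\gamma^+}\langle\gamma\rangle$. Let $G$ be the minimal $B$-free resolution of $N$. The weights of $N$ lie in $\NN^r$. By Lemmas \ref{retract} and \ref{trunc}, the summands of $G_h$ are thus of the form $B\langle-\beta\rangle(-n)$ with $\beta\in\NN^r$ and $n\le\nu(\gamma^+)+h\rho$. So $R\circ G_h$ is a sum of modules $W_{-\beta}(-n)$, and the first case gives
$$t_{i-h}(R\circ G_h)\le\nu(\gamma^+)+i\rho\qquad(0\le h\le i).$$
Lemma \ref{complex} completes the induction.

For the second inequality note that $\mm_T=R\circ\mm_B$, and repeat the last argument with $N=\mm_B$, for which $n\le1+h\rho$.
\end{proof}

\begin{Corollary}
Let $R$ and $B$ be Koszul. Let $M$ and $N$ be finitely generated modules over $R$ and $B$ respectively, with weights in $\NN^r$. Then
$$\reg_{R\circ B}(M\circ N)\le\reg_RM+\reg_BN.$$
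\end{Corollary}

\begin{proof}
Let $F$ and $G$ be the minimal free resolutions. The total complex of $F\circ G$ resolves $M\circ N$. The summands of $F_h\circ G_l$ are modules $W_{\alpha-\beta}(-n)$ with $\alpha,\beta\in\NN^r$, $|\alpha|\le h+\reg_RM$ and $n\le l+\reg_BN$. By Lemma \ref{retract} and Proposition \ref{key} they have regularity at most $|\alpha|+n$. Apply Lemma \ref{complex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{retract}, Proposition \ref{key} applies with $\sigma=\Rate(R)$. Take $\nu(\alpha)=|\alpha|$ in (a) and $\nu(\alpha)=\max_j\lceil\alpha_j/c\rceil$ in (b). In both cases \eqref{rho} holds when $\rho$ is the asserted bound. The inequality $t_0(\mm_T)\le1$ shows that $T=R\circ B$ is standard graded.

For (c) we may assume that $K$ is algebraically closed. The ideal $\nn_1\cdots\nn_r\subset R$ is not nilpotent, because its $t$-th power contains $R_{(t,\ldots,t)}$. By the Nullstellensatz there are a $K$-algebra homomorphism $\varphi\colon R\to K$ and elements $u_j\in R_{\varepsilon_j}$ with $\varphi(u_j)=1$. Define $B\to T$ by $b\mapsto u^w\otimes b$ for $b$ of weight $w$, and $T\to B$ by $x\otimes b\mapsto\varphi(x)b$. These are graded algebra homomorphisms whose composite is the identity of $B$. Hence $\Tor^B(K,K)$ is a graded summand of $\Tor^T(K,K)$.
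\end{proof}

\begin{Corollary}\label{semigroup}
For a homogeneous semigroup $H\subset\NN^r$ the following are equivalent:
\begin{enumerate}
\item[(a)] $K[H]$ is Koszul;
\item[(b)] $\Rate(R_H)\le\Rate(R)$ for every standard $\NN^r$-graded algebra $R$;
\item[(c)] $R_H$ is Koszul for every standard $\NN^r$-graded Koszul algebra $R$.
\end{enumerate}
\end{Corollary}

\begin{proof}
Theorem \ref{main}(a) with $B=K[H]$ shows that (a) implies (b), and (c) is a special case of (b). Taking $R=K[\NN^r]$ in (c) gives (a).
\end{proof}

Blum's theorem \cite[Theorem 2.1]{Bl} is statement (c) for $H=\NN(a,b)$ and for $H=\NN(a,0)+\NN(0,b)$. Theorem \ref{main}(b) shows in addition that the $(a,b)$-diagonal of any standard bigraded algebra $R$ is Koszul once $a,b\ge\Rate(R)$.

\section{Applications}

Let $S$ be a Koszul algebra, for example a polynomial ring. Let $I\subset S$ be generated by a regular sequence $f_1,\ldots,f_k$ of forms of degree $d$, where $k\ge2$. The Rees algebra of $I$ is
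$$S[y_1,\ldots,y_k]/(f_ay_b-f_by_a\colon a<b).$$
It is standard bigraded, with $S_1$ in degree $(1,0)$ and the $y_a$ in degree $(0,1)$. For $c,e\ge1$ we consider its $(c,e)$-diagonal $T=K[(I^e)_{ed+c}]$. For $c\ge d$ this algebra is known to be Koszul (\cite[Corollary 6.10]{CHTV}, \cite[Section 4]{Ku}). So we assume $c<d$ and define integers $\delta,m,s$ by
$$\delta=d-c,\qquad c=m\delta+s,\qquad0\le s<\delta.$$

\begin{Theorem}\label{rees}
\begin{enumerate}
\item[(a)] Let $\ch K=0$. Then $T$ is Koszul if and only if $s=0$, or $s>0$ and $k-1\le m\lceil\delta/s\rceil$. In particular, $T$ is Koszul for all $k$ and $e$ when $d=2c$.
\item[(b)] Let $\ch K=p>0$ and $d=2c$. If $k(p-1)\ge(2e+1)p$, then $\Tor^T_{2p-1}(K,K)_{2p}\ne0$, so $T$ is not Koszul.
\end{enumerate}
\end{Theorem}

Part (b) is only an obstruction; we do not classify the Koszul diagonals in positive characteristic.

For the proof we resolve $T$ by the global sections of a sheaf of differential graded algebras on projective space. In the relevant range its fibers are weighted Segre products, to which Section 2 applies.

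We may assume that $K$ is infinite. Let $V$ be the span of $y_1,\ldots,y_k$, let $\PP=\Proj K[y]$, and write $\Gamma$ for global sections on $\PP$. Put
$$\cR=\ker(V\otimes\cO\to\cO(1))=\Omega_\PP(1).$$
A sheaf is called acyclic if its higher cohomology vanishes. We use the following standard facts, which hold in every characteristic.
\begin{enumerate}
\item[(F1)] (Bott's formula) The bundle $\cR$ is $1$-regular. The bundle $(\ext^j\cR)(t)$ is acyclic for $t\ge0$, and it has nonzero sections for $t\ge1$ and $0\le j\le k-1$.
\item[(F2)] (\cite[Section 1.8]{L}) An $a$-regular bundle is $(a+1)$-regular. A $0$-regular bundle is acyclic and globally generated. The tensor product of an $a$-regular and a $b$-regular bundle is $(a+b)$-regular.
\item[(F3)] If a finite complex of acyclic sheaves is exact in all positions above a given one, then so is its complex of global sections.
\end{enumerate}

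For $\ell\in\ZZ$ and $j\ge0$ set
$$\cA_{\ell,j}=S_{c\ell-\delta j}\otimes(\ext^j\cR)(e(\ell+j)),\qquad \cA=\bigoplus_{\ell,j}\cA_{\ell,j},\qquad A=\Gamma(\cA).$$
The exterior product makes $\cA$ and $A$ into noncommutative algebras. We call $\ell$ the degree and $j$ the weight. A nonzero component satisfies $\delta j\le c\ell$, so $A$ is positively graded with $A_0=K$. The map $\cR\subset V\otimes\cO\to S_d\otimes\cO$ given by $y_a\mapsto f_a$ induces a Koszul differential $\partial\colon\cA_{\ell,j}\to\cA_{\ell+1,j-1}$. It preserves $n=\ell+j$, and $c\ell-\delta j=cn-dj$.

\begin{Lemma}\label{model}
The differential graded algebra $(A,\partial)$, with homological degree $j$ and internal degree $n$, has $H_0=T$ and $H_j=0$ for $j>0$.
\end{Lemma}

\begin{proof}
On the open set $y_a\ne0$, the bundle $V\otimes\cO$ is the direct sum of $\cR$ and the line spanned by $y_a\in V$. There the Koszul complex of $f_1,\ldots,f_k$ over $S\otimes\cO$ is the mapping cone of multiplication by $f_a$ on $S\otimes\ext\cR$. The former has no homology in positive degrees, so $f_a$ acts surjectively on $H_j(S\otimes\ext\cR)$ for $j>0$. As $f_a$ raises the degree in $S$, this homology is zero. By (F1) and (F3), $H_j(A)=0$ for $j>0$.

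The $K[y]$-module $\bigoplus_t\Gamma(\cR(t))$ is the module of syzygies of $y_1,\ldots,y_k$, which is generated by the Koszul relations. Hence $H_0(A)$ is the $(c,e)$-diagonal of $S[y]/(f_ay_b-f_by_a)$.
\end{proof}

Put $E_i(\ell,j)=\Tor_i^A(K,K)_{\ell,j}$, computed without regard to $\partial$. The next lemma uses the Eilenberg--Moore spectral sequence. It is combined with the same kind of regrading, for Koszul homology algebras, in \cite{SVW}.

\begin{Lemma}\label{spectral}
\begin{enumerate}
\item[(a)] If $E_i(\ell,j)=0$ whenever $i<\ell$, then $T$ is Koszul.
\item[(b)] Let $i<\ell$ and $j$ satisfy $E_i(\ell,j)\ne0$ and $c\ell-\delta j<d$. Suppose that $E_{i'}(\ell',j')=0$ whenever $i'<\ell'$ and $j'<j$. Then $\Tor^T_{i+j}(K,K)_{\ell+j}\ne0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In internal degree $n$, the reduced bar construction of $(A,\partial)$ is a finite double complex with terms $(\mm_A^{\otimes i})_{n-j,j}$. By Lemma \ref{model} and the K\"unneth formula, its total homology is $\Tor^T(K,K)_n$. Taking homology for the bar differential first, we obtain a spectral sequence
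$$E^1_{i,j}=E_i(n-j,j)\ \Longrightarrow\ \Tor^T_{i+j}(K,K)_n$$
with differentials $E^u_{i,j}\to E^u_{i+u-1,j-u}$ for $u\ge1$. This proves (a).

In (b) let $n=\ell+j$. Since $cn-d(j+1)<0$, there are no terms of weight greater than $j$, so no nonzero differential ends at $(i,j)$. A differential starting there ends in a subquotient of $E_{i+u-1}(\ell+u,j-u)$, which is zero by hypothesis.
\end{proof}

Let $\cA'\subset\cA$ be the subalgebra formed by the components with $j\le m\ell$, and let $A'=\Gamma(\cA')$. Locally on $\PP$ the algebra $\cA'$ is isomorphic to $\cO\otimes F$, where $U=K^{k-1}$ and
$$F=\bigoplus_{0\le j\le m\ell}S_{c\ell-\delta j}\otimes\ext^jU.$$

\begin{Lemma}\label{fiber}
The algebra $F$, graded by $\ell$, is Koszul.
\end{Lemma}

\begin{proof}
We have $F=R\circ K[H]$, where $R=S\otimes\ext U$ and $H\subset\NN^2$ is generated by the vectors $(c-\delta j,j)$ with $0\le j\le m$. The ring $K[H]$ is the $m$-th Veronese subring of a polynomial ring in two variables, or a polynomial ring in one variable if $m=0$. So it is Koszul. Since $S$ and $\ext U$ are Koszul, the ideals $\nn_1=\mm_S\otimes\ext U$ and $\nn_2=S\otimes\ext^{>0}U$ of $R$ have linear resolutions. Apply Proposition \ref{key} with $\sigma=\rho=1$ and $\nu=|\cdot|$.
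\end{proof}

Put $G_0=K$ and $G_1=F_1$. For $h\ge2$ let $G_h\subset F_1^{\otimes h}$ be the intersection of the kernels of the $h-1$ maps which multiply two adjacent factors. As $F$ is Koszul, Priddy's complex with terms $G_h\otimes F(-h)$ resolves $K$ \cite[Chapter 2, Section 3]{PP}. The same definition for $\cA'$ gives bundles $\cG_h=\bigoplus_j\cG_{h,j}$, graded by weight, and a complex
\begin{equation}\label{priddy}
\cdots\to\cG_2\otimes\cA'\to\cG_1\otimes\cA'\to\cA'\to\cO\to0,
\end{equation}
in which $\cG_h$ has degree $h$. It is exact because it is exact locally.

Set $q=\infty$ if $\ch K=0$, and $q=\ch K$ otherwise. For $j<q$, the polynomial representations of $GL(U)$ of degree $j$ are semisimple, and each is a summand of a sum of copies of $U^{\otimes j}$ \cite[Section 2.6]{G}. This applies to the parts of weight $j$ of $G_h$ and $F_h$. Hence $\cG_{h,j}$ and $\cA'_{h,j}$ are summands of sums of copies of $\cR^{\otimes j}(e(h+j))$. By (F1) and (F2),
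\begin{equation}\label{regular}
\cG_{h,j}\text{ and }\cA'_{h,j}\text{ are $(-h)$-regular for }j<q.
\end{equation}

For a bundle $\cM$ let $\Psi(\cM)=\Gamma(\cM\otimes\cA')$, with $\cM$ placed in degree $0$. This is an $A'$-module, and we denote its part of positive degree by $\Psi_+(\cM)$. We pass from the fibers to $A'$ by means of kernels of evaluation maps, a technique due to Lazarsfeld which Pareschi \cite{P} used to prove Koszulness.

\begin{Lemma}\label{global}
Let $i<\ell$ and $j<q$. Then $\Tor_i^{A'}(\Psi(\cM),K)_{\ell,j}=0$ for every $0$-regular bundle $\cM$ placed in weight $0$, and $\Tor_i^{A'}(K,K)_{\ell,j}=0$.
\end{Lemma}

\begin{proof}
All modules below have nonnegative weights. For such a module $M$, the bar complex shows that $\Tor(M,K)$ and $\Tor(M/M_{\ge q},K)$ agree in weights $<q$. We may therefore use Lemma \ref{complex} with exactness required, and $t_i$ measured, only in weights $<q$. We do so throughout this proof.

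Let $\cN$ be a $1$-regular bundle. From \eqref{priddy} we get a complex
\begin{equation}\label{psi}
\cdots\to\Psi(\cN\otimes\cG_2)(-2)\to\Psi(\cN\otimes\cG_1)(-1)\to\Psi_+(\cN)\to0.
\end{equation}
In degree $\ell\ge1$ and weight $<q$ it consists of the sections of a finite exact complex of bundles, which are $(1-\ell)$-regular by \eqref{regular}. So \eqref{psi} is exact by (F2) and (F3). Moreover, $\cN\otimes\cG_{h,j}$ is $0$-regular for $h\ge1$ and $j<q$, while the summands with $j\ge q$ do not contribute.

We show $t_i(\Psi(\cM))\le i$ for all $0$-regular $\cM$ by induction on $i$. Let $\cN$ be the kernel of the surjection $\Gamma(\cM)\otimes\cO\to\cM$. The long exact cohomology sequence shows that $\cN$ is $1$-regular and that $\Gamma(\cN)=0$. For $\ell\ge1$ and $j<q$ the bundle $\cN\otimes\cA'_{\ell,j}$ is acyclic. Hence
$$0\to\Psi_+(\cN)\to\Gamma(\cM)\otimes A'\to\Psi(\cM)\to0$$
is exact. This settles $i=0$. For $i\ge1$ it gives, with \eqref{psi} and induction,
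$$t_i(\Psi(\cM))\le t_{i-1}(\Psi_+(\cN))\le\max_{1\le h\le i}\{h+t_{i-h}(\Psi(\cN\otimes\cG_h))\}\le i.$$
The last two inequalities also hold for $\cN=\cO$. As $\Psi_+(\cO)=\mm_{A'}$, we obtain $t_i(K)\le i$.
\end{proof}

The obstruction in characteristic $p$ comes from the divided power $D^p\cR$. The cohomology of divided powers of $\cR$ is studied by Gao and Raicu \cite{GR}. We include a direct proof of the special case we need.

\begin{Lemma}\label{frobenius}
Let $\ch K=p$, $t\ge0$ and $t+p\le k(p-1)$. Then $H^1(\PP,(D^p\cR)(t))\ne0$.
\end{Lemma}

\begin{proof}
Consider the exact sequence
$$0\to D^p\cR\to D^pV\otimes\cO\to D^{p-1}V\otimes\cO(1)\to0.$$
It suffices to show that the map
$$\theta\colon D^pV\otimes K[y]_t\to D^{p-1}V\otimes K[y]_{t+1},\qquad y^{(a)}\otimes g\mapsto\sum_{a_i>0}y^{(a-\varepsilon_i)}\otimes y_ig,$$
is not surjective. Let $Q=K[y]/(y_1^p,\ldots,y_k^p)$; by hypothesis $Q_{t+p}\ne0$. The rule $\pi(y^{(b)}\otimes g)=y^bg/(b_1!\cdots b_k!)$ defines a surjection from the target of $\theta$ onto $Q_{t+p}$. If all $a_i<p$, then
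$$\pi\theta(y^{(a)}\otimes g)=(a_1+\cdots+a_k)\,\frac{y^ag}{a_1!\cdots a_k!}=0,$$
since $|a|=p$. If $a=p\varepsilon_i$, then $\pi\theta(y^{(a)}\otimes g)$ is a multiple of $y_i^p$. Thus $\pi\theta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rees}]
(a) If $A=A'$, then $T$ is Koszul by Lemmas \ref{global} and \ref{spectral}(a). A nonzero component $A_{\ell,j}$ outside $A'$ satisfies $\delta(m\ell+1)\le\delta j\le c\ell$, and hence $\delta\le s\ell$. So $A=A'$ if $s=0$.

Let $s>0$, and put $\ell_0=\lceil\delta/s\rceil\ge2$ and $j_0=m\ell_0+1$. We have just seen that the nonzero components outside $A'$ have $\ell\ge\ell_0$ and $j\ge j_0$. If $k-1<j_0$ there are none, because $\cR$ has rank $k-1$. Then again $T$ is Koszul.

Suppose that $k-1\ge j_0$. We have
$$0\le c\ell_0-\delta j_0=s\ell_0-\delta<s<d.$$
All components $S_a$ with $a\ge0$ are nonzero, since $f_1$ is not nilpotent. So $A_{\ell_0,j_0}\ne0$ by (F1). The elements of degree less than $\ell_0$ lie in the subalgebra $A'$, which meets $A_{\ell_0,j_0}$ in zero. Therefore $E_1(\ell_0,j_0)\ne0$. In weights less than $j_0$ the algebras $A$ and $A'$ agree, so Lemma \ref{global} gives the vanishing required in Lemma \ref{spectral}(b). We conclude that $\Tor^T_{j_0+1}(K,K)_{j_0+\ell_0}\ne0$, and $T$ is not Koszul.

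(b) Here $\delta=c$, $m=1$, $s=0$ and $A=A'$. By Lemmas \ref{global} and \ref{spectral}(b), it is enough to prove $E_{p-1}(p,p)\ne0$.

Let $L$ be the complex with terms $L_h=\Psi(\cG_h)(-h)$ obtained from \eqref{priddy}. Let $L'$ be the subcomplex in which $L_0=A$ is replaced by $\mm_A$. In $A$ and in $L$ the weight of an element never exceeds its degree. The sequence $0\to L'\to L\to K\to0$ gives an exact sequence of hyper-Tor groups
\begin{equation}\label{les}
E_{p-1}(p,p)\to\Tor^A_{p-2}(L',K)_{p,p}\to\Tor^A_{p-2}(L,K)_{p,p}.
\end{equation}

We claim that the last group vanishes. It has a filtration whose factors are subquotients of the groups
$$\Tor^A_{p-2-h}(L_h,K)_{p,p}=\bigoplus_{j\le h}\Tor^A_{p-2-h}(\Psi(\cG_{h,j}),K)_{p-h,\,p-j}$$
with $0\le h\le p-2$, where on the right $\cG_{h,j}$ is placed in weight $0$. For $h=0$ this is zero because $L_0=A$. For $h\ge1$, the summands with $j<h$ vanish because the weight exceeds the degree. The summand with $j=h$ vanishes by \eqref{regular} and Lemma \ref{global}.

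The complex $L'$ is \eqref{psi} for $\cN=\cO$. It is exact in weights $<p$, hence in degrees $<p$. It follows that the middle group of \eqref{les} is $H_{p-2}(L')_{p,p}$. Put $\cE=\cR(2e)$. Then $\cA_{h,h}=\ext^h\cE$, and $\cG_{h,h}$ is the bundle $D^h\cE$ of symmetric tensors. So in degree $p$ and weight $p$, the complex $L'$ consists of the sections of the exact complex
$$0\to D^p\cE\to D^{p-1}\cE\otimes\cE\to D^{p-2}\cE\otimes\ext^2\cE\to\cdots\to\ext^p\cE\to0,$$
with $D^p\cE$ in position $p$. All other terms are acyclic by \eqref{regular}, (F1) and (F2). Therefore
$$H_{p-2}(L')_{p,p}=H^1(\PP,D^p\cE)=H^1(\PP,(D^p\cR)(2ep)).$$
This is nonzero by Lemma \ref{frobenius}, and \eqref{les} shows that $E_{p-1}(p,p)\ne0$.
\end{proof}

For example, let $I=(x_1^5,\ldots,x_4^5)\subset K[x_1,\ldots,x_4]$ with $\ch K=0$, and let $(c,e)=(3,1)$. Then $\ell_0=2$ and $j_0=3$. The algebra $T=K[I_8]$ is quadratic by \cite[Corollary 6.10]{CHTV}, but $\Tor_4^T(K,K)_5\ne0$.

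\section{Semigroup rings}

Let $\Lambda$ be a homogeneous affine semigroup, ordered by divisibility. Following \cite{BW}, we call $\Lambda$ \emph{Cohen--Macaulay over $K$} if the order complexes of all open intervals $(0,\lambda)$ are Cohen--Macaulay over $K$. By \cite[Corollary 2.2]{PRS}, this holds if and only if $K[\Lambda]$ is Koszul. Corollary \ref{semigroup} thus becomes a rank selection theorem.

\begin{Corollary}
Let $g\colon\Lambda\to\NN^r$ be a homomorphism which sends each minimal generator to a unit vector, and let $H\subset\NN^r$ be a homogeneous semigroup. If $\Lambda$ and $H$ are Cohen--Macaulay over $K$, then so is $g^{-1}(H)$.
\end{Corollary}

Now let $\Lambda_k\subset\NN^k$ be generated by the vectors $2\varepsilon_i+\varepsilon_j$ with $1\le i,j\le k$. The ring $K[\Lambda_3]$ is the pinched Veronese ring, which is Koszul by \cite{C}. The rings $K[\Lambda_k]$ are the members $PV(k,3,2)$ of a family whose Koszulness is asked about in \cite[Section 2]{CDR}.

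\begin{Corollary}\label{char}
In characteristic zero, $K[\Lambda_k]$ is Koszul for all $k\ge2$. In characteristic $p$ it is not Koszul if $k(p-1)\ge3p$. In particular, for $k\ge6$ the semigroup $\Lambda_k$ is Cohen--Macaulay over $K$ if and only if $\ch K=0$.
\end{Corollary}

\begin{proof}
Apply Theorem \ref{rees} to $I=(x_1^2,\ldots,x_k^2)\subset K[x_1,\ldots,x_k]$ with $c=e=1$.
\end{proof}

A homotopically Cohen--Macaulay poset is Cohen--Macaulay over every field. So $\Lambda_6$ is Cohen--Macaulay over $\mathbb Q$ without being homotopically Cohen--Macaulay. This answers both questions of \cite[Section 5, Problem 2]{BW}, and shows that the set of exceptional characteristics can be infinite.

An algebra is \emph{LG-quadratic} if it is the quotient, by a regular sequence of linear forms, of an algebra defined by a quadratic Gr\"obner basis. Such algebras are Koszul \cite{CDR}. It is not known whether $K[\Lambda_3]$ is LG-quadratic, see \cite{Be}. For larger $k$ we can decide this in characteristic zero.

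\begin{Corollary}
Let $\ch K=0$ and $k\ge4$. Then the Koszul domain $K[\Lambda_k]$ is not LG-quadratic. In particular, its defining ideal has no quadratic Gr\"obner basis in any system of coordinates.
\end{Corollary}

\begin{proof}
Suppose that $K[\Lambda_k]\cong C/(l_1,\ldots,l_t)$, where $C$ is defined by a monic quadratic Gr\"obner basis and $l_1,\ldots,l_t$ is a regular sequence of linear forms. The Gr\"obner basis, the $l_i$ and the isomorphism are defined over a finitely generated subring $Z\subset K$ containing $1/6$. Let $C_Z$ be the corresponding $Z$-algebra. By generic freeness we may assume that all quotients $C_Z/(l_1,\ldots,l_i)$ are free over $Z$. Then the $l_i$ form a regular sequence on $C_Z$ and on its reduction modulo any maximal ideal of $Z$. The monic Gr\"obner basis also remains a Gr\"obner basis after reduction. Hence $K'[\Lambda_k]$ is LG-quadratic, and so Koszul, for a finite field $K'$ of characteristic $p\ge5$. Since $4(p-1)\ge3p$, this contradicts Corollary \ref{char}.
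\end{proof}

\end{document}
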